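\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Xfv}{\mathfrak{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\md}{mod}

\title[Double flag varieties of Levi type]{Double flag varieties of Levi type:\\ the finiteness problem for all reductive groups}
\author{Claude}
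\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a Levi subgroup of a connected reductive group $G$ in characteristic zero. Fresse and Nishiyama asked when a double flag variety $L/Q\times G/P$ has finitely many $L$-orbits, and gave the answer for the general linear group. We give the answer for every $G$. In place of quivers we use a formula, valid for any connected reductive group acting on a flag variety, which computes the modality from the fixed points of subtori. The formula also yields the classification of multiple flag varieties of finite type for the exceptional groups.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero, and $G$ denotes a connected reductive group. A variety with a group action is \emph{of finite type} if it has finitely many orbits. Products of flag varieties of $G$ of finite type were determined for the classical groups by Magyar--Weyman--Zelevinsky \cite{MWZ99,MWZ00} and Matsuki \cite{Ma15,Ma19}. The group $F_4$ is studied in \cite{BDEK}.

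This paper deals with the varieties
\[
\Xfv=L/Q\times G/P ,
\]
on which a Levi subgroup $L$ of $G$ acts diagonally. Here $Q\subset L$ and $P\subset G$ are parabolic subgroups. The following is \cite[Problem 1.1]{FN26}.

\begin{problem}[Fresse--Nishiyama]\label{problem}
Given $G$, find all $(L,P,Q)$ for which $\Xfv$ is of finite type.
\end{problem}

The center of $G$ acts trivially, and the problem splits over the simple factors of the adjoint group. If $L=G$ or $P=G$, then $\Xfv$ is of finite type. So we may take $G$ simple and $L,P$ proper. The following cases were known.
\begin{itemize}
\item[(a)] Type $A$ is settled in \cite[Theorem 1.2]{FN26} by means of quivers. That theorem incorporates results of Homma \cite{Ho} and of \cite{FN23} on Levi subgroups with two blocks.
\item[(b)] For $Q=L$, Duckworth \cite{D04} gave the classification in the classical groups. In \cite{D03} he gave necessary conditions in all types.
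\item[(c)] If $Q$ is a Borel subgroup of $L$, the question is whether $G/P$ is $L$-spherical. The answer follows from work of Littelmann \cite{Li} and Stembridge \cite{St}.
\item[(d)] If $L$ is a symmetric subgroup, the cases where $P$ or $Q$ is a Borel subgroup are classified in \cite{HNOO}. Further families of finite type are constructed in \cite{FN23}, where the full classification is recorded as open.
\end{itemize}
We solve Problem \ref{problem} in all remaining types, with no condition on $L$, $P$ or $Q$.

Fix a maximal torus $T\subset Q$, and conjugate $P$ so that $T\subset P$. Let $\Phi$ be the root system and $W$ the Weyl group. Simple roots $\alpha_i$ and fundamental weights $\varpi_i$ are numbered as in Bourbaki. We write $\Phi_L,\Phi_P,\Phi_Q$ for the root systems of $L$ and of the Levi factors $L_P,L_Q\supset T$ of $P,Q$.

Let $G=G_n$ be one of $\SO_{2n+1}$, $\Sp_{2n}$, $\SO_{2n}$. The Levi subgroup $\GL_{a_1}\times\dots\times\GL_{a_k}\times G_r$ is said to have \emph{type} $(\ba;r)=(a_1,\dots,a_k;r)$, the order of the $a_i$ being irrelevant. The types of $P$ and $Q$ are those of $L_P$ and $L_Q$. In $\SO_{2n}$, the symbols $(\ba;1)$ and $(\ba,1;0)$ name the same subgroup, and either may be used. When a type covers two conjugacy classes, both are allowed unless we say otherwise. Let $Q_\ba\subset\GL_p$ be a parabolic subgroup with block sizes $\ba$. It is \emph{mirabolic} if the sizes are $1$ and $p-1$. Put
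\[
\kappa(\ba)=\sum_i\min\{a_i,2\}.
\]

\begin{theorem}\label{T:main}
Let $G$ be simple and not of type $A$, and let $L\ne G$ and $P\neq G$. Then $\Xfv=L/Q\times G/P$ has finitely many $L$-orbits if and only if, up to an automorphism of the Dynkin diagram, one of the following holds.
\begin{itemize}
\item[\rm(A)] $G$ is of type $B_n$ or $C_n$ $(n\ge2)$, and $(L,P,Q)$ is in Table \ref{tab:BC}.
\item[\rm(B)] $G$ is of type $D_n$ $(n\ge4)$, and $(L,P,Q)$ is in Table \ref{tab:D}.
\item[\rm(C)] $G$ is of type $E_6$, $E_7$ or $F_4$, and $(L,P,Q)$ is in Table \ref{tab:E}.
\end{itemize}
In the rows marked $*$, the entries for $L$ and $P$ may be exchanged. In types $E_8$ and $G_2$ there are always infinitely many orbits.
\end{theorem}

\begin{table}[htbp]
\caption{Finite type in $B_n$ and $C_n$}\label{tab:BC}
\small
\begin{tabular}{||l|c|c|c||}
\hline
 & $L$ & $P$ & $Q$\\ \hline\hline
B1$^*$ & $(1;n-1)$ & $(p;r)$ & any\\ \hline
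B2 & $(n;0)$ & $(n;0)$ & any\\ \hline
B3 & $(1;n-1)$ or $(n;0)$ & any & $L$\\ \hline
B4 & $(p;r)$ & $(d;s)$ with $rs=0$ & $Q_\ba\times G_r$, $\ba$ has at most two parts\\ \hline
B5 & $(p;r)$ & $(n;0)$ & $\GL_p\times{}$any\\ \hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\caption{Finite type in $D_n$}\label{tab:D}
\small
\begin{tabular}{||l|c|c|c||}
\hline
 & $L$ & $P$ & $Q$\\ \hline\hline
D1$^*$ & $(1;n-1)$ & $(p;r)$ or $(p,r;0)$ & any\\ \hline
D2$^*$ & $(n;0)$ & $(1,1;n-2)$, or & any\\
 & & $(p;r)$ with $p\le3$ or $r\le1$ & \\ \hline
D3 & $(1;n-1)$ or $(n;0)$ & any & $L$, or type $(1,n-1;0)$\\ \hline
D4 & $(p;r)$ & $(d;s)$ with $rs=0$ & $Q_\ba\times G_r$ with $\kappa(\ba)\le5$\\ \hline
D5 & $(p;r)$ & $(n;0)$ & ($\GL_p$ or mirabolic)${}\times{}$any\\ \hline
D6 & $(4;2)$, standard & $(6;0)$, standard, $\alpha_6\notin\Phi_P$ & $\alpha_6\in\Phi_Q$\\ \hline
\end{tabular}
\end{table}

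\begin{table}[htbp]
\caption{Finite type in the exceptional groups}\label{tab:E}
\small
\begin{tabular}{||l|c|c|c|c||}
\hline
 & $G$ & $\Phi_L$ & $\Phi_P$ & $\Phi_Q$\\ \hline\hline
1$^*$ & $E_6$ & $D_5$ & $D_5$, $A_5$, $D_4$ or $A_4A_1$ & any\\ \hline
2 & $E_6$ & $D_5$ & any & $D_5$ or $D_4$\\ \hline
3$^*$ & $E_7$ & $E_6$ & $E_6$, $D_6$ or $A_6$ & any\\ \hline
4 & $E_7$ & $E_6$ & any & $E_6$\\ \hline
5 & $E_7$ & $E_6$ & $D_5A_1$ & contains an $A_4$\\ \hline
6 & $E_7$ & $D_5A_1$ & $E_6$ & contains an $A_4$ or the factor $A_1$ of $\Phi_L$\\ \hline
7$^*$ & $F_4$ & $B_3$ & $C_3$ & contains a $B_2$\\ \hline
\end{tabular}
\end{table}

\begin{remark}
The symmetric subgroup of a Hermitian symmetric pair is a Levi subgroup. Together with (a), the theorem therefore classifies the double flag varieties of finite type for all Hermitian symmetric pairs. We do not parametrize the orbits.
\end{remark}

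\subsection*{Outline of the arguments}
In Section \ref{S:Tits} we prove that, for a connected reductive group $H$ acting on a flag variety $X$, the largest number of parameters in a family of orbits is
\[
\max_{S}\bigl(\dim X^S-\dim Z_H(S)/S\bigr),
\]
where $S$ runs over the subtori of $H$ (Theorem \ref{T:criterion}). This plays the role that Kac's theorem has in \cite{MWZ99,FN26}. That a positive value forces infinitely many orbits is the easy half. For subgroups of maximal rank it is contained in Duckworth's dimension criterion \cite[Theorem 1.1]{D03}. The new point is the upper bound. Its proof builds on two earlier ideas: measuring modality by the rank of a symplectic form (Aizenbud--Gourevitch \cite{AG}), and proving that null cones are isotropic by the Hilbert--Mumford criterion (Petukhov \cite{Pe}).

The formula turns Problem \ref{problem} into a question on root systems. We answer it for the classical groups in Section \ref{S:classical}, and for the exceptional groups in Section \ref{S:exceptional}. In Section \ref{S:triple} the same method is applied to multiple flag varieties of exceptional groups.

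\section{The Tits form of an action on a flag variety}\label{S:Tits}

Let $H$ be a connected reductive subgroup of a connected reductive group $\widehat G$, and let $X$ be a flag variety of $\widehat G$. For $X=\Xfv$, take $H=L$ embedded diagonally in $L\times G$. Let $X_d$ be the union of the $d$-dimensional $H$-orbits. The \emph{modality}
\[
\md(H,X)=\max_d(\dim X_d-d)
\]
is zero exactly when $X$ is of finite type.

The cotangent bundle $T^*X$ is the closed subvariety of $X\times\widehat{\mathfrak g}^*$ consisting of the pairs $(x,\xi)$ such that $\xi$ vanishes on the Lie algebra of the stabilizer of $x$. Let $\omega$ be its symplectic form. The moment map of $H$ is $\mu(x,\xi)=\xi|_\fh$, and it satisfies
\begin{equation}\label{eq:moment}
\ker d\mu_y=(\fh y)^{\perp}\qquad(y\in T^*X).
\end{equation}
The fiber of $\cY=\mu^{-1}(0)$ over $x$ is the conormal space to $Hx$. Hence
\begin{equation}\label{eq:dimY}
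\dim\cY=\dim X+\md(H,X).
\end{equation}

\begin{definition}
A \emph{summand} of $X$ is a pair $\sigma=(S,F)$, where $S\subset H$ is a torus and $F$ is a connected component of the smooth variety $X^S$. The group $H_\sigma=Z_H(S)/S$ acts on $F$. The \emph{Tits form} of $\sigma$ is
\[
q(\sigma)=\dim H_\sigma-\dim F.
\]
\end{definition}

The terms are borrowed from the quiver setting of \cite{MWZ99,FN26}. There, for $S$ the group of scalars, $q$ is the usual Tits form minus one.

For $x\in F$, restriction identifies $(T_x^*X)^S$ with $T^*_xF$. Thus $T^*F$, with its own symplectic form, is a component of $(T^*X)^S$. For $y\in T^*F$ the linear form $\mu(y)$ is $S$-invariant, so it is determined by its restriction to $\fh^S$. Therefore $\cY\cap T^*F$ is the zero fiber of the moment map of $H_\sigma$ on $T^*F$. Let $U_\sigma\subset\cY\cap T^*F$ be the open set of points with finite stabilizer in $H_\sigma$.

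\begin{lemma}\label{L:rank}
The variety $U_\sigma$ is smooth. For $y\in U_\sigma$, the restriction of $\omega$ to $T_yU_\sigma$ has radical $\fh_\sigma y$ and rank $-2q(\sigma)$.
\end{lemma}

\begin{proof}
We have $\dim\fh_\sigma y=\dim H_\sigma$. By \eqref{eq:moment} for $H_\sigma$ and $F$, the moment map is submersive at $y$, and $T_yU_\sigma$ is the orthogonal of $\fh_\sigma y$ in $T_y(T^*F)$. It contains $\fh_\sigma y$ because $U_\sigma$ is $H_\sigma$-stable. The rank is therefore $2\dim F-2\dim H_\sigma$.
\end{proof}

\begin{lemma}\label{L:limit}
For each $y=(x,\xi)\in\cY$ there are a summand $\sigma=(S,F)$ and a cocharacter $\lambda$ of $S$ such that $y_0=(x_0,\xi_0)=\lim_{t\to0}\lambda(t)y$ exists, $y_0\in U_\sigma$, and $H\xi_0$ is closed.
\end{lemma}

\begin{proof}
By the Hilbert--Mumford criterion \cite[Theorem 1.4]{Ke}, there is a cocharacter $\lambda_0$ of $H$ such that $\xi_0=\lim_{t\to0}\lambda_0(t)\xi$ exists and has a closed orbit. By Matsushima's criterion, the stabilizer $R$ of $\xi_0$ in $H$ is reductive. Let $S$ be a maximal torus of $R$ containing the image of $\lambda_0$.

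The weights of $S$ occurring in $\xi-\xi_0$ are positive on $\lambda_0$. Choose a cocharacter $\lambda$ of $S$ on which they are still positive, and which is general enough that $X^\lambda=X^S$. Then $\lambda(t)\xi\to\xi_0$. As $X$ is complete, $\lambda(t)x$ tends to a point $x_0$ of some component $F$ of $X^S$. So $y_0\in\cY\cap T^*F$. The stabilizer of $y_0$ in $Z_H(S)$ lies in $Z_R(S)$, whose identity component is $S$. Hence $y_0\in U_\sigma$.
\end{proof}

\begin{theorem}\label{T:criterion}
We have $\md(H,X)=\max_\sigma(-q(\sigma))$, where $\sigma$ runs over the summands of $X$. Moreover, the following conditions are equivalent.
\begin{enumerate}
\item $X$ has finitely many $H$-orbits.
\item $q(\sigma)\ge0$ for every summand $\sigma$.
\item $0\in\overline{H\xi}$ for every $(x,\xi)\in\cY$.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions are unaffected by extension of the algebraically closed base field, so we assume $\K$ uncountable. Put $m=\md(H,X)$.

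\emph{Lower bound.} Let $\sigma=(S,F)$. For $x\in F$, the tangent space to $Hx\cap F$ at $x$ lies in $(\fh x)^S=\fh^Sx$. So every $H$-orbit meets $F$ in dimension at most $\dim H_\sigma$. Choose $d$ such that $F_0=F\cap X_d$ is dense in $F$. The fibers of the action map $H\times F_0\to X_d$ have dimension at most $\dim H-d+\dim H_\sigma$. This gives $m\ge\dim X_d-d\ge-q(\sigma)$.

\emph{Upper bound.} By \eqref{eq:dimY}, $\cY$ has an irreducible component $Y$ of dimension $\dim X+m$, and $Y$ is $H$-stable. Fix a maximal torus of $H$. There are countably many pairs $(\sigma,\lambda)$ with $S$ inside it and $\lambda$ a cocharacter of $S$. For each of them the set
\[
A_{\sigma,\lambda}=\{y\in Y:\ \lim_{t\to0}\lambda(t)y\text{ exists and lies in }U_\sigma\}
\]
is constructible, by the Bia{\l}ynicki-Birula decomposition of $X$ \cite{BB}. By Lemma \ref{L:limit} the sets $HA_{\sigma,\lambda}$ cover $Y$, so one of them is dense. We can thus find a smooth irreducible locally closed $A\subset A_{\sigma,\lambda}$ such that $H\times A\to Y$ is dominant and $(t,y)\mapsto\lambda(t)y$ extends to a morphism $f:\mathbb A^1\times A\to T^*X$.

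The $2$-forms $f_t^*\omega$ on $A$ depend regularly on $t$. They equal $\omega|_A$ for $t\ne0$, since $\omega$ is $H$-invariant. Hence $\omega|_A=f_0^*\omega$. As $f_0$ maps $A$ into $U_\sigma$, Lemma \ref{L:rank} shows that $\omega|_A$ has rank at most $-2q(\sigma)$ everywhere.

By generic smoothness, $V=\fh y+T_yA$ has dimension $\dim X+m$ for general $y\in A$. It is a subspace of a symplectic space of dimension $2\dim X$, so $\omega|_V$ has rank at least $2m$. On the other hand $V\subset\ker d\mu_y$, so by \eqref{eq:moment} the radical of $\omega|_V$ contains $\fh y$. Thus $\omega$ has the same rank on $V$ as on $T_yA$, and $m\le-q(\sigma)$. This proves the formula, and with it (1)$\Leftrightarrow$(2).

(3)$\Rightarrow$(1): All the limits in Lemma \ref{L:limit} now lie in the zero section, on which $\omega$ vanishes. The preceding argument, with the zero section in place of $U_\sigma$, gives $m=0$.

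(2)$\Rightarrow$(3): Suppose that $\xi_0\ne0$ in Lemma \ref{L:limit}. Some homogeneous $H$-invariant polynomial of positive degree does not vanish at $\xi_0$. Hence the curve $t\mapsto(x_0,t\xi_0)$, $t\ne0$, which lies in $U_\sigma$, is not tangent to $\fh_\sigma y_0$ at $t=1$. By Lemma \ref{L:rank}, $q(\sigma)<0$.
\end{proof}

\begin{remark}
Let $K\subset G$ be a connected symmetric subgroup, with $\mathfrak g=\mathfrak k\oplus\mathfrak s$, and suppose that $K/Q\times G/P$ is of finite type. By (3), the $\mathfrak s$-component of each conormal vector has $0$ in the closure of its $K$-orbit, so it is nilpotent. This proves the nil-projection conjecture of \cite{FN23}.
\end{remark}

We now pass to roots. A \emph{Levi subsystem} of $\Phi$ is its intersection with a linear subspace, and $x^\perp$ denotes the set of roots orthogonal to a vector $x$. Let $\nu(\Psi)$ be the number of positive roots of $\Psi$. For Levi subsystems $\Phi_1,\Phi_2,\Phi_3$ of $\Phi$, put
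\begin{equation}\label{eq:q}
q(\Phi;\Phi_1,\Phi_2,\Phi_3)=\rk\Phi+\nu(\Phi_1)+\nu(\Phi_2)+\nu(\Phi_3)-\nu(\Phi).
\end{equation}
From now on, a \emph{summand} means a datum
\[
(\Psi;\ \Psi\cap w_1\Phi_1,\ \Psi\cap w_2\Phi_2,\ \Psi\cap w_3\Phi_3),
\]
where $\Psi$ is an irreducible Levi subsystem and $w_i\in W$. We use this in two settings.
\begin{itemize}
\item For $\Xfv$, we take $(\Phi_1,\Phi_2,\Phi_3)=(\Phi_L,\Phi_P,\Phi_Q)$ and require $w_1=w_3$. Moving $\Psi$, we may assume $w_1=w_3=1$.
\item For the $G$-variety $G/P_1\times G/P_2\times G/P_3$, we take $\Phi_i=\Phi_{P_i}$, and the $w_i$ are independent.
\end{itemize}
A summand of a summand is a summand. We call a summand \emph{negative} if $q<0$.

\begin{corollary}\label{C:roots}
In both settings, the variety is of finite type if and only if it has no negative summand.
\end{corollary}

\begin{proof}
Let $\sigma=(S,F)$. We may assume $S\subset T$. Let $\Psi$ be the Levi subsystem of roots trivial on $S$. Then $\dim T/S\ge\rk\Psi$, and every Levi subsystem arises from a torus giving equality.

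In the case of $\Xfv$, the projective $T$-variety $F$ contains a $T$-fixed point $(vQ,wP)$, with $v$ in the Weyl group of $L$. Every such point lies in some $F$. Counting weights in $\mathfrak l$ and in the tangent space gives
\begin{align*}
\dim H_\sigma&=\dim T/S+2\nu(\Psi\cap\Phi_L),\\
\dim F&=\nu(\Psi\cap\Phi_L)-\nu(\Psi\cap v\Phi_Q)+\nu(\Psi)-\nu(\Psi\cap w\Phi_P).
\end{align*}
For a triple flag variety, these numbers are $\dim T/S+2\nu(\Psi)$ and $\sum_i(\nu(\Psi)-\nu(\Psi\cap w_i\Phi_i))$. When $\dim T/S=\rk\Psi$, the difference is given by \eqref{eq:q} in both cases. It is additive over the irreducible components of $\Psi$. Now apply Theorem \ref{T:criterion}.
\end{proof}

The criterion does not involve the lengths of the roots. It therefore gives the same answer for $B_n$ and $C_n$, and it is invariant under the duality of $F_4$ which exchanges long and short roots.

\section{A classification for the classical groups}\label{S:classical}

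As in \cite[Section 3]{FN26}, we show that a short list of negative summands excludes everything outside the tables, and then we check inequalities on the tables. For semisimple $G$, formula \eqref{eq:q} reads
\begin{equation}\label{eq:2q}
2q=\dim L+\dim L_P+\dim L_Q-\dim G .
\end{equation}
The next statement is part of \cite[Theorem 1.2]{FN26}. We include a short proof.

\begin{proposition}\label{P:A}
Let $G=\GL_m$, $L=\prod\GL_{p_i}$ and $Q=\prod Q_i$, where $Q_i$ has $k_i$ blocks. Then $\Xfv$ is of finite type in each of the following cases.
\begin{itemize}
\item[\rm(i)] $L$ or $P$ has one block, or has two blocks one of which has size $1$.
\item[\rm(ii)] One of $L,P$ has two blocks. The other has two blocks, or three blocks one of which has size $1$.
\item[\rm(iii)] $k_1=1$, and $Q_2$ is $\GL_{p_2}$ or mirabolic. Either $L$ has two blocks, or $L$ has three and $P$ has two.
\item[\rm(iv)] $k_1+k_2\le5$. Either $L$ has two blocks and $P$ has three, or $L$ has three, $P$ has two, and $k_3=1$.
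\end{itemize}
\end{proposition}

\begin{proof}
Summands are obtained by decreasing the block sizes, and this preserves the union of the four families. So it suffices to prove $q\ge0$. By \eqref{eq:2q}, $\Delta=2q+2$ is the sum of the squares of all block sizes of $L,P,Q$, minus $m^2$. As $q$ is an integer, we need only $\Delta>0$.

In (i), $\Delta\ge(m-1)^2+1+2m-m^2=2$. In (ii), either $\Delta\ge m$, or
\[
\Delta\ge\tfrac12m^2+1+\tfrac12(m-1)^2+m-m^2=\tfrac32 .
\]
The same estimates, with $P$ and $Q$ exchanged, give (iii) when $L$ has two blocks. If $L$ has three blocks, the Cauchy--Schwarz inequality gives
\[
\Delta\ge2p_1^2+2(p_2-\tfrac12)^2+(p_3+\tfrac12)^2+\tfrac54-\tfrac12m^2\ge\tfrac54 .
\]
In (iv), $L$ and $Q$ contribute at least $\sum(1+1/k_i)p_i^2\ge m^2/c$, where $c=\sum k_i/(k_i+1)$. In the first alternative, $c\le\frac{17}{12}<\frac32$ and $P$ contributes at least $m^2/3$. In the second, $c\le\frac{23}{12}<2$ and $P$ contributes at least $m^2/2$.
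\end{proof}

Now let $G=G_n$, with the usual coordinates $e_1,\dots,e_n$. A Levi subsystem of type $(\ba;r)$ is $x^\perp$, where $x$ has $r$ zero coordinates and the absolute values of its other coordinates have multiplicities $a_i$. There are two kinds of irreducible $\Psi$, and hence two kinds of summands.
\begin{itemize}
\item \emph{Restrictions.} Here $\Psi$ consists of all roots in the span of $m$ of the $e_i$, with $m\ge3$ in type $D$. The summand is a triple for $G_m$. It is obtained by decreasing the entries of the types of $P$ and $Q$, and those of $L$ accordingly.
\item \emph{Splittings.} Here $\Psi=\{\epsilon_ie_i-\epsilon_je_j\}$, for $m$ of the indices and fixed signs $\epsilon_i$. The summand is a triple for $\GL_m$. Each entry $a_i$ of $P$ or $Q$ is replaced by two blocks of sizes $a_i^\pm\ge0$ with $a_i^++a_i^-\le a_i$. The last entry is replaced by one block of at most that size. A factor $\GL_p$ of $L$ gives two blocks, which collect the $+$ blocks and the $-$ blocks of $Q\cap\GL_p$. The factor $G_r$ of $L$ gives one block.
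\end{itemize}
All choices with the same total $m$ for $P$ and $Q$ occur, with one exception. In type $D$, if $m=n$ and the last entries of $P$ and $Q$ are both $0$, the signs in a splitting are subject to a parity condition. This matters only in the following case.

\begin{lemma}\label{L:parity}
In type $D_6$, let $\Phi_L=(1,1,1,1,0,0)^\perp$, $\Phi_P=(1,\dots,1)^\perp$ and $Q\cap\GL_4=Q_\ba$. There is a splitting in which $L,P,Q$ have blocks $(2,2,2)$, $(3,3)$, $(1^6)$ if and only if $\kappa(\ba)=4$ and $\alpha_6=e_5+e_6\notin\Phi_Q$.
\end{lemma}

\begin{proof}
The blocks of $L$ are $(2,2,2)$ when exactly two of $\epsilon_1,\dots,\epsilon_4$ are negative. Since $W$ changes an even number of signs, some conjugate of $\Phi_P$ has blocks $(3,3)$ if and only if $\prod\epsilon_i=-1$. This means $\epsilon_5=-\epsilon_6$, so the third block of $L$ has the roots $\pm\alpha_6$. The first two blocks can be made disjoint from $\Phi_Q$ if and only if all $a_i\le2$, that is, $\kappa(\ba)=4$.
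\end{proof}

By \eqref{eq:q}, the following triples are negative. Those on the left are for general linear groups and are given by block sizes. Those on the right are for types $B$ and $C$.
\[
\begin{array}{c|ccc}
 &L&P&Q\\ \hline
\tau_1&(1^3)&(1^3)&(1^3)\\
\tau_2&(1^4)&(2,2)&(1^4)\\
\tau_3&(2,2)&(1^4)&(1^4)\\
\tau_4&(3,3)&(2,2,2)&(1^6)\\
\tau_5&(2,2,2)&(3,3)&(1^6)\\
\tau_6&(3,3,2)&(4,4)&(1^3,1^3,2)
\end{array}
\qquad
\begin{array}{c|ccc}
 &L&P&Q\\ \hline
\tau_7&(1^2;0)&\text{proper}&(1^2;0)\\
\tau_8&\text{proper}&(1^2;0)&(1^2;0)\\
\tau_9&(3;0)&(2;1)&(1^3;0)\\
\tau_{10}&(2;1)&(3;0)&(1^3;0)\\
\tau_{11}&(3;1)&(4;0)&(1^3;1)\\
 & & &\text{or }(1^4;0)
\end{array}
\]
We shall use two elementary facts. A type $(\ba;r)$ can be split into $(1^j)$ if and only if $\kappa(\ba)+\min\{r,1\}\ge j$. And $\ba$ can be split so that the $+$ blocks and the $-$ blocks are both $(1^j)$ if and only if $\kappa(\ba)\ge2j$. In particular, for $n\ge3$, the absence of $\tau_1$ implies that
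\begin{equation}\label{eq:herm}
L\text{ or }P\text{ has type }(1;n-1)\text{ or }(n;0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main} in the classical types: necessity]
Assume that $\Xfv$ is of finite type, so that no $\tau_i$ is a summand.

\smallskip\noindent
\emph{Types $B$ and $C$.} By $\tau_7$, $L$ has type $(p;r)$. Write $Q=Q_\ba\times Q''$. If $P$ is not maximal, then $Q=L$ by $\tau_8$. We are then in row B3, by \eqref{eq:herm} if $n\ge3$ and automatically if $n=2$.

Now let $P$ have type $(d;s)$, and suppose that we are not in B1 or B2. Then $p,d\ge2$, and by \eqref{eq:herm} exactly one of $r,s$ is zero. If $r=0$, then $\ba$ has at most two parts by $\tau_9$, which gives B4. If $s=0$, then $\ba$ has at most two parts by $\tau_{11}$. If it has two, then $Q''=G_r$ by $\tau_{10}$. This gives B4 or B5.

\smallskip\noindent
\emph{Type $D$.} By \eqref{eq:herm} there are four cases.

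\emph{Case 1: $P$ has type $(1;n-1)$.} If the type of $L$ has three or more nonzero entries, a restriction to $D_3=A_3$ is $\tau_2$. So we are in D1.

\emph{Case 2: $L$ has type $(1;n-1)$.} If the types of $P$ and $Q$ both have three or more nonzero entries, a restriction to $D_3$ is $\tau_3$. So we are in D1 or D3.

For $n=4$, triality reduces everything to these two cases. Let $n\ge5$. The proper types which cannot be split into $(1^4)$ are $(1,1;n-2)$ and the $(p;r)$. Those among them not covered by D2 are the $(p;r)$ with $p\ge4$ and $r\ge2$.

\emph{Case 3: $L$ has type $(n;0)$ and $Q=Q_\ba$.} Suppose that we are not in D2 or D3. Then $\kappa(\ba)\ge4$. By $\tau_3$, $P$ has type $(d;s)$ with $d\ge4$ and $s\ge2$. By $\tau_4$, $\kappa(\ba)\le5$. This is D4.

\emph{Case 4: $P$ has type $(n;0)$.} Suppose that we are not in D2. By $\tau_2$, $L$ has type $(p;r)$ with $p\ge4$ and $r\ge2$. Write $Q=Q_\ba\times Q''$. If $Q''=G_r$, then $\kappa(\ba)\le5$ by $\tau_6$, which gives D4. Otherwise $Q''$ can be split into $(1,1)$. If $\kappa(\ba)\le3$, we are in D5. If $\kappa(\ba)\ge4$, the absence of $\tau_5$ forces $n=6$, and Lemma \ref{L:parity} gives D6.
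\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} in the classical types: sufficiency]
Leave D6 aside for the moment. Every splitting is covered by Proposition \ref{P:A}. Rows B1, B2, D1, D2 need only (i) and (ii). Rows B3, B5, D3, D5 also use (iii), and rows B4, D4 also use (iv).

Regard the rows as defined in every rank. A restriction of a triple in a table is again in that table, unless $L$ or $P$ becomes the whole group, in which case $q\ge0$ is clear. It remains to prove $q\ge0$ on each row. We use \eqref{eq:2q} and $\dim L_Q\ge n$. A Levi subgroup of type $(\ba;r)$ has dimension $\sum a_i^2+2r^2+\varepsilon r$, where $\varepsilon=1$ in types $B,C$ and $\varepsilon=-1$ in type $D$. We obtain:
\[
\begin{array}{ll}
\text{B1:}&2q\ge(p-1)(p-2)+2r(r-1),\\
\text{B2:}&2q\ge0,\\
\text{B5:}&2q\ge(p-r)(p-r-1),\\
\text{D1:}&2q\ge(p-1)(p-2)+(r-1)(r-2),\\
\text{D2 with }(1,1;r):&2q\ge(r-1)(r-2),\\
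\text{D2 with }(p;r):&2q\ge r^2+r-2p(r-1),\\
\text{D5:}&2q\ge(p-r)(p-r-1)+2.
\end{array}
\]
These bounds are nonnegative. For the second line of D2, this is clear if $r\le1$, and otherwise $p\le3$ makes the bound at least $(r-2)(r-3)$. Since \eqref{eq:2q} is symmetric in $P$ and $Q$, the bounds for B1, B2, D1, D2 also cover B3 and D3.

In B4 and D4 put $t=r+s$. Whichever of $r,s$ vanishes, \eqref{eq:2q} gives
\[
2q=3t^2+\varepsilon t+\sum_ia_i(a_i-\varepsilon-2t).
\]
In B4 there are at most two terms in the sum, each at least $-t(t+1)$, so $2q\ge t^2-t\ge0$. In D4 we may assume $t\ge1$. Each term is at least $-t(t-1)$, and a term with $a_i=1$ equals $-2(t-1)$. If $k$ of the $a_i$ exceed $1$, then at most $5-2k$ of them equal $1$. For $k=0,1,2$ we find that $2q$ is at least
\[
(3t-5)(t-2),\qquad 2t^2-6t+6,\qquad t^2-t+2,
\]
respectively. All three are nonnegative for integers $t$.

Finally consider D6. Here $q=\nu(\Phi_Q)-1\ge0$, and the proper restrictions lie in D2. A splitting is covered by Proposition \ref{P:A}\,(i),\,(ii) unless $L$ has blocks $(2,2,2)$. In that case, if $P$ has blocks $(d_1,d_2)$, then $q=8-d_1d_2+\nu(\Psi\cap\Phi_Q)$. This is negative only for $\tau_5$, which Lemma \ref{L:parity} excludes.
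\end{proof}

\section{A classification for the exceptional groups}\label{S:exceptional}

For a set $J$ of nodes, $\Phi_J$ denotes the standard Levi subsystem, and $\beta_J=\sum_{j\in J}\alpha_j$. We use the list of conjugacy classes of Levi subsystems \cite{BC}. In $E_6,E_7,E_8$ a class is determined by its type, except for $3A_1$, $A_3A_1$ and $A_5$ in $E_7$, each of which gives two classes.

In $G_2$, any three proper Levi subsystems give $q\le2+3-6<0$. This settles $G_2$.

\subsection*{Types $E_6$, $E_7$, $E_8$}
Roots are normalized by $(\alpha,\alpha)=2$. The \emph{depth} of a Levi subsystem is the least $k$ such that it equals $x^\perp$ for a weight $x$ with $|(x,\alpha)|\le k$ for all roots $\alpha$. Depth does not increase on passing to a summand. Making $x$ dominant, we see that the subsystems of depth at most $k$ are the conjugates of those $\Phi_J$ for which the coefficients of the highest root outside $J$ have sum at most $k$. This gives the following lists.
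\[
\begin{array}{c|c|c}
 &\text{depth }1&\text{depth }2\\ \hline
A_n&\text{two blocks}&\text{three blocks}\\
D_n&(1;n-1),\ (n;0)&\text{the other }(p;r)\\
E_6&D_5&A_5,\ D_4,\ A_4A_1\\
E_7&E_6&D_6,\ A_6,\ D_5A_1
\end{array}
\]
In $E_8$ no subsystem has depth $1$. For $k=2$, the next lemma gives the $A_2$ complements used in \cite{D03}.

\begin{lemma}\label{L:depth}
Let $k\in\{2,3\}$. A Levi subsystem of depth at least $k$ is disjoint from some Levi subsystem of type $A_k$.
\end{lemma}

\begin{proof}
Take the subsystem to be $\Phi_J$, and grade the roots by the sum of their coefficients outside $J$. The positive part of $\mathfrak g$ is generated in degree $1$. So there are roots $\alpha,\beta$ of degree $1$ with $\alpha+\beta\in\Phi$, and they form a base of an $A_2$. If $k=3$, we can choose them together with a root $\gamma$ of degree $1$ such that $\alpha+\beta+\gamma\in\Phi$. Then $\{(\gamma,\alpha),(\gamma,\beta)\}=\{0,-1\}$, and we have a base of an $A_3$. No root of this $A_k$ has degree $0$. It is a Levi subsystem because no simply laced system of rank $k$ properly contains it.
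\end{proof}

In $E_7$, put $\Psi_0=\Phi_{24567}$, which is of type $A_5$. Call a triple of orthogonal roots \emph{even} if half of its sum is a weight. The triple $\{\alpha_2,\alpha_5,\alpha_7\}$ is even, hence so is every orthogonal triple of $\Psi_0$. The triple $\{\alpha_1,\alpha_4,\alpha_6\}$ is not even. This distinguishes the two classes of $A_5$.

\begin{lemma}\label{L:key}
Let $\Phi$ be $E_6$ or $E_7$. In either setting of Corollary \ref{C:roots}, suppose that one of the three subsystems, $\Phi'$, has depth $1$, and that another, $\Phi''$, has depth at most $2$.
\begin{enumerate}
\item If there is a negative summand, then $\Phi=E_7$ and $\Phi''$ has type $D_5A_1$. Moreover, there is a summand, with $\Psi$ conjugate to $\Psi_0$, in which $\Phi'$, $\Phi''$ and the third subsystem have blocks $(3,3)$, $(2,2,2)$ and $(1^6)$.
\item In $E_7$, suitable Levi subsystems of types $E_6$ and $D_5A_1$ cut out the blocks $(3,3)$ and $(2,2,2)$ on $\Psi_0$.
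\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a summand $(\Psi;\Psi',\Psi'',\Psi''')$, write $q=q_0+\nu(\Psi''')$. We bound $q_0$, and may assume that $\Psi'$ and $\Psi''$ are proper.
\begin{itemize}
\item If $\Psi=A_{m-1}$ and $\Psi'$ has blocks $(l_1,l_2)$, then $q_0=m-1+\nu(\Psi'')-l_1l_2$. For $m=2,\dots,7$ we have $\nu(\Psi'')\ge0,0,1,2,3,5$ and $l_1l_2\le1,2,4,6,9,12$. So $q_0\ge0$, except that $q_0=-1$ for the pairs $(3,3),(2,2,2)$ and $(4,3),(3,2,2)$.
\item If $\Psi=D_m$ with $m\le6$, the bounds for D1 and D2 give $q_0\ge0$, except that $q_0=-1$ for the pair $(6;0),(4;2)$.
\item If $\Psi=E_6$, then $q_0\ge6+20+11-36>0$. If $\Psi=E_7$, then $q_0\ge7+36+21-63>0$.
\end{itemize}
Thus a negative summand is one of the three exceptions, with $\Psi'''$ empty. In each of them, after moving $\Psi'$ and $\Psi''$ by elements of the Weyl group of $\Psi$, we can replace $\Psi$ by an $A_5$ on which the blocks are $(3,3)$, $(2,2,2)$, $(1^6)$.

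Write the resulting conjugates of $\Phi'$ and $\Phi''$ as $x^\perp$ and $z^\perp$, with $x,z$ as in the definition of depth. Up to permutations of the coordinates, the projections of $x$ and $z$ to the span of this $A_5$ are
\begin{equation}\label{eq:proj}
\tfrac12(1,1,1,-1,-1,-1)\quad\text{and}\quad(1,1,0,0,-1,-1).
\end{equation}
Their squared lengths are $\frac32$ and $4$. In $E_6$ we have $(x,x)=\frac43$, which is too small. In $E_7$ we have $(x,x)=\frac32$, so $x$ equals its projection. Hence $\Psi$ contains an even triple and is conjugate to $\Psi_0$. Also $z$ is conjugate to one of $\varpi_7,\varpi_1,\varpi_2,\varpi_6$, whose squared lengths are $\frac32,2,\frac72,4$. So $\Phi''$ has type $D_5A_1$.

In particular, neither of $\Phi',\Phi''$ contains the other. They are therefore not the pair $\Phi_L,\Phi_Q$, and moving them independently did produce a summand.

(2) For $\Psi_0$, both vectors \eqref{eq:proj} are weights of $E_7$. The only dominant weights of squared lengths $\frac32$ and $4$ are $\varpi_7$ and $\varpi_6$.
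\end{proof}

\begin{lemma}\label{L:A4}
A Levi subsystem of $E_6$ meets every Levi subsystem of type $2A_2$ if and only if it contains an $A_4$. In $E_7$, every $A_4$ meets $\Psi_0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be $\Phi_{1356}\subset E_6$ or $\Psi_0\subset E_7$. The roots orthogonal to $\Sigma$ form a system $\Sigma'$ of type $A_2$, and the roots orthogonal to $\Sigma'$ form $\Sigma$. The union $\Sigma\cup\Sigma'$ is the degree zero part of a $\mathbb Z/3$-grading, given by the coefficient of $\alpha_4$ in $E_6$ and of $\alpha_3$ in $E_7$.

Suppose that $A_4=\{e_i-e_j\}$ is disjoint from $\Sigma$. The grading divides the five indices into at most three classes. Roots within a class lie in $\Sigma'$, so no two of them are orthogonal. The classes thus have sizes $3,1,1$, and the first class gives all of $\Sigma'$. The root joining the other two indices is orthogonal to $\Sigma'$, so it lies in $\Sigma$. This is a contradiction.

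Conversely, let $\Phi_J\subset E_6$ contain no $A_4$. Then $J$ does not contain both $\{1,3,4\}$ and $\{4,5,6\}$. By symmetry, assume that it does not contain the first. The roots
\[
\beta_{134},\ \beta_{2456};\qquad\beta_{3456},\ \beta_{12345}
\]
form a base of a Levi subsystem $2A_2$. None of them is supported in $J$, since each of the last three supports contains an $A_4$. So this $2A_2$ is disjoint from $\Phi_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} in type $E$]
If $\Phi_L$ and $\Phi_P$ both have depth at least $2$, then $\tau_1$ is a summand by Lemma \ref{L:depth}. This disposes of $E_8$. In $E_6$ and $E_7$ we assume from now on that one of them has depth $1$.

The standard subsystems $\Phi_{23456}\subset E_6$ and $\Phi_{123456}\subset E_7$ of depth $1$ cut out the blocks $(2,2)$ on the $A_3$ with base
\begin{equation}\label{eq:A3}
\begin{aligned}
&\alpha_3,\ \alpha_1,\ \gamma=\alpha_2+\alpha_3+2\alpha_4+\alpha_5&&\text{in }E_6,\\
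&\alpha_6,\ \alpha_7,\ \alpha_2+\alpha_3+2\alpha_4+2\alpha_5+\alpha_6&&\text{in }E_7 .
\end{aligned}
\end{equation}

\emph{Case 1: $\Phi_L$ has depth at least $3$.} By Lemma \ref{L:depth}, $\tau_2$ is a summand.

\emph{Case 2: $\Phi_P$ has depth at least $3$.} Take $\Phi_L$ standard as above. If $\tau_3$ is not a summand, then $\Phi_Q$ meets every conjugate, under the Weyl group of $L$, of the pair of outer roots in \eqref{eq:A3}.

For $\Phi_L=D_5$, this pair is $\{e_4-e_5,\ e_2+e_3\}$. A subsystem $y^\perp$ misses a conjugate of it as soon as $y$ has two nonzero coordinates. Hence $\Phi_Q$ is $D_5$ or $D_4$.

For $\Phi_L=E_6$, all orthogonal pairs are conjugate, and each proper standard Levi subsystem misses one. Indeed, if it omits $\alpha_i$ with $i\ne2$, take $\alpha_i$ and the highest root of $E_6$. If it omits $\alpha_2$, take $\alpha_2$ and $\gamma$. Hence $Q=L$.

These are rows 2 and 4. They are of finite type by Lemma \ref{L:key}\,(1), applied to $\Phi'=\Phi_L$ and $\Phi''=\Phi_Q$.

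\emph{Case 3: $\Phi_L$ and $\Phi_P$ have depth at most $2$.} By Lemma \ref{L:key}, $\Xfv$ is of finite type for every $Q$, unless these two subsystems are $E_6$ and $D_5A_1$ in $E_7$. This gives rows 1 and 3.

Let $\Phi_L=E_6$ and $\Phi_P=D_5A_1$. The intersections $\Psi\cap\Phi_L$ arising in Lemma \ref{L:key} are Levi subsystems $2A_2$ of $\Phi_L$. All of these occur, since they are conjugate under the Weyl group of $L$. So $\Xfv$ is of finite type if and only if $\Phi_Q$ meets all of them. By Lemma \ref{L:A4}, this is row 5.

Let $\Phi_L=\Phi_{123457}=D_5A_1$ and $\Phi_P=E_6$. Now $\Psi\cap\Phi_L$ is a Levi subsystem of $\Phi_L$ spanned by an even triple. The only even triple of simple roots of $\Phi_L$ is $\{\alpha_2,\alpha_5,\alpha_7\}$. So the intersections that occur are spanned by the triples $\{e_i-e_j,\ e_i+e_j,\ \alpha_7\}$, in the coordinates of $D_5$. The system $\Phi_Q$ meets all of them if and only if $\alpha_7\in\Phi_Q$, or $\Phi_Q\cap D_5=y^\perp$ with all $|y_i|$ equal. The latter means that $\Phi_Q\cap D_5$ is $A_4$ or $D_5$. This is row 6.
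\end{proof}

\subsection*{Type $F_4$}
The long roots are $\pm e_i\pm e_j$. The short roots are $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Up to conjugacy, the maximal Levi subsystems are
\[
B_3=e_1^\perp,\quad C_3=(1,1,0,0)^\perp,\quad A_2\tilde A_1=(1,1,1,0)^\perp,\quad A_1\tilde A_2=(2,1,1,0)^\perp,
\]
where a tilde marks short roots.

\begin{lemma}\label{L:F4}
\begin{enumerate}
\item A proper Levi subsystem not of type $B_3$ misses some $A_2$. One not of type $C_3$ misses some $\tilde A_2$.
\item Let $\Phi_1,\Phi_2$ have types $B_3,C_3$. A summand with $\Psi=\Phi$ has $q=\nu(\Phi_3)-2$. A summand with $\Psi\ne\Phi$ is negative exactly when its third subsystem is empty and the first two have types $(3;0),(2;1)$ in $\Psi=B_3$, or types $(2;1),(3;0)$ in $\Psi=C_3$. Both of these pairs of types occur.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subsystem lies in a conjugate of one of the last three maximal ones. After a signed permutation, the defining vector begins with $1,0,-1$. So the subsystem misses $\{e_i-e_j:i,j\le3\}$. The second assertion is dual.

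(2) The value for $\Psi=\Phi$ is $4+9+9+\nu(\Phi_3)-24$. Any other $\Psi$ lies in a $B_3$ or a $C_3$, and by duality we consider only $B_3=e_1^\perp$. Conjugates of $\Phi_1$ are orthogonals of short roots, and they cut out $B_3$, $(1;2)$ or $(3;0)$. Conjugates of $\Phi_2$ are orthogonals of long roots, and they cut out $(1;2)$ or $(2;1)$. By row B1, only the pair $(3;0),(2;1)$ can lead to a negative summand. For this pair, $q$ is $\nu-1$, where $\nu$ refers to the third subsystem. Its splittings and proper restrictions are covered by Proposition \ref{P:A}\,(i) and rows B1, B2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} in type $F_4$]
By Lemma \ref{L:F4}\,(1), $\tau_1$ is a summand unless $\Phi_L,\Phi_P$ are $B_3,C_3$ in some order. By duality, let $\Phi_L=B_3$. By Lemma \ref{L:F4}\,(2), $\Xfv$ is of finite type if and only if $\nu(\Phi_Q)\ge2$ and $\Phi_Q$ meets all Levi subsystems $A_2$ and $A_1\tilde A_1$ of $\Phi_L$.

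Meeting every $A_2$ means that $\Phi_Q$ cannot be split into $(1^3)$. So $\Phi_Q$ is $B_3$, or has type $(1;2)$ or $(3;0)$. In the coordinates of $B_3$, the subsystem $(1,-1,1)^\perp$ misses $\{e_1-e_2,e_3\}$, whereas each $e_i^\perp$ meets it. So $\Phi_Q$ is $B_3$ or $B_2$, and both satisfy the conditions. This is row 7, and the proof of Theorem \ref{T:main} is complete.
\end{proof}

\section{Example: multiple flag varieties of exceptional groups}\label{S:triple}

The lemmas of Section \ref{S:exceptional} also extend the classification of \cite{MWZ99,MWZ00,Ma15,Ma19} to the exceptional groups.

\begin{theorem}\label{T:triple}
Let $G$ be simple of exceptional type. Let $P_1,\dots,P_k$ be proper parabolic subgroups, with $k\ge3$, and put $\Phi_i=\Phi_{P_i}$. Then $\prod G/P_i$ has finitely many $G$-orbits if and only if $k=3$ and, after reordering, one of the following holds.
\begin{enumerate}
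\item $G=E_6$, $\Phi_1=D_5$, and $\Phi_2$ is $D_5$, $A_5$, $D_4$ or $A_4A_1$.
\item $G=E_7$, $\Phi_1=E_6$, and $\Phi_2$ is $E_6$, $D_6$ or $A_6$.
\item $G=E_7$, $\Phi_1=E_6$, $\Phi_2=D_5A_1$, and $\Phi_3$ contains an $A_4$, an $A_3A_2$, or a conjugate of $\Phi_{2567}$.
\item $G=F_4$, $\Phi_1=B_3$, $\Phi_2=C_3$, and $\Phi_3$ has rank $3$ or type $B_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the identity component of the kernel of the highest root. Its fixed locus has a component $(\mathbb P^1)^k$, and $\dim Z_G(S)/S=3$. By Theorem \ref{T:criterion}, finite type forces $k=3$. The group $G_2$ was excluded above.

In type $E$, Lemma \ref{L:depth} and \eqref{eq:A3} give a negative summand unless, after reordering, $\Phi_1$ has depth $1$ and $\Phi_2$ has depth at most $2$. Lemma \ref{L:key} then gives (1) and (2). For the pair $E_6,D_5A_1$, it shows that finite type holds if and only if $\Phi_3$ meets every conjugate of $\Psi_0$.

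This holds if $\Phi_3$ contains an $A_4$, by Lemma \ref{L:A4}. Suppose that a subsystem $A_3\times\Theta$ misses $\Psi_0$, and use the notation of the proof of that lemma. Two of the four indices of $A_3$ lie in the same class, so $A_3$ contains a root $\delta\in\Sigma'$. Then $\delta^\perp$ is a $D_6$ in which we may write $\Psi_0=\{e_i-e_j\}$. Its other roots are the $\pm(e_i+e_j)$. These contain no $A_2$, so $\Theta\ne A_2$. If $\Theta=\{\pm\theta\}$, take $\delta'\in A_3$ orthogonal to $\delta$. Up to signs and numbering, $\delta'=e_1+e_2$ and $\theta=e_3+e_4$. Pairing with $e_1-e_5$ shows that $\{\delta,\delta',\theta\}$ is not even. But every orthogonal triple of $\Phi_{2567}$ is even. So the conditions in (3) are sufficient.

If they fail, the list of Levi subsystems of $E_7$ shows that $\Phi_3$ is conjugate into $E_6$ or into $\Phi_{12357}$. In the first case it misses a $2A_2$ of $E_6$, by Lemma \ref{L:A4}. By Lemma \ref{L:key}\,(2), this $2A_2$ is the intersection of $E_6$ with a conjugate of $\Psi_0$. In the second case consider the $A_5$ with base
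\[
\beta_{134},\ \beta_{245},\ \beta_{67},\ \beta_{345},\ \beta_{123456}.
\]
It misses $\Phi_{12357}$, since each of these roots involves $\alpha_4$ or $\alpha_6$. The sum of the first, third and fifth is congruent to $\alpha_2+\alpha_5+\alpha_7$ modulo twice the root lattice. So this $A_5$ is conjugate to $\Psi_0$.

In $F_4$, Lemma \ref{L:F4} shows that finite type holds if and only if, after reordering, $\Phi_1=B_3$, $\Phi_2=C_3$, $\nu(\Phi_3)\ge2$, and $\Phi_3$ meets every $B_3$ and every $C_3$. The long roots outside $e_1^\perp$ have first coordinate $\pm1$. Hence every $A_2$ meets $e_1^\perp$. So does every $B_2$: take half the sum or half the difference of two orthogonal long roots. The $W$-orbit of $(2,1,1,0)$ consists of its $96$ signed permutations, none of which is regular for $B_3$. So every $A_1\tilde A_2$ meets $e_1^\perp$ as well. By duality, all the subsystems in (4) satisfy the condition.

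Any other $\Phi_3$ lies in an $A_2$, an $\tilde A_2$ or an $A_1\tilde A_1$. The first misses a $C_3$ and the second misses a $B_3$, by Lemma \ref{L:F4}\,(1). The third is conjugate to the system with base $e_1+e_2,\ \frac12(1,-1,1,1)$, which misses $e_1^\perp$.
\end{proof}

\begin{remark}
Cases (1) and (2) are the spherical cases of \cite{Li,St}. Case (4) agrees with \cite[Theorem 1]{BDEK}, except for the triple $(B_3,C_3,B_2)$. That preprint lists this triple as having infinitely many orbits, on the basis of a computation which it does not display. The proof above shows that it is of finite type.
\end{remark}

\end{document}
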